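\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Image}{Im}

\title{A short proof of the {\L}ojasiewicz--Simon gradient inequality on submanifolds}
\author{Claude}
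\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We derive Rupp's {\L}ojasiewicz--Simon gradient inequality on submanifolds of a Banach space directly from the finite-dimensional {\L}ojasiewicz inequality. One explicit chart flattens the constraint and performs the reduction to finite dimensions at the same time. No infinite-dimensional gradient inequality is quoted.
\end{abstract}

\bigskip
\noindent\textbf{Keywords:} {\L}ojasiewicz--Simon gradient inequality, constraints, Fredholm operators, Lyapunov--Schmidt reduction.

\noindent\textbf{MSC(2020):} 26D10 (primary), 46T05, 47A53 (secondary).

\section{Introduction}

Close to a critical point, the values of a real analytic function are controlled by a power of its gradient. This classical fact is the only deep ingredient of the present note.

\begin{thm}[{\L}ojasiewicz inequality, \cite{Loja63,Loja65}]\label{thm:finite}
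Let $f$ be a real analytic function near $0\in\R^n$ with $f(0)=0$ and $\nabla f(0)=0$. Then there are $C>0$ and $\theta\in(0,\frac12]$ such that $\abs{f(x)}^{1-\theta}\leq C\abs{\nabla f(x)}$ for all $x$ near $0$.
\end{thm}

All Banach spaces below are real. We use $\cL(X,Y)$ for the bounded linear operators from $X$ to $Y$, and $X^*$ for the dual of $X$. If $V\hookrightarrow Y$ is a continuous and dense embedding, we regard $Y^*$ as a subspace of $V^*$ by restriction.

Simon \cite{Simon83} carried Theorem~\ref{thm:finite} over to function spaces and used it to prove convergence of gradient flows. Abstract versions on Banach spaces are due to Chill \cite{Chill03} and to Feehan and Maridakis \cite{FM20}, among others. For flows which preserve finitely many quantities, such as area or volume, the right hand side of the inequality should involve only the tangential part of the derivative. Rupp proved such an inequality in the following generality.

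\begin{thm}[{\cite[Theorem 1.4]{Rupp20}}]\label{thm:main}
Consider analytic maps $\cE\colon U\to\R$ and $\cG\colon U\to\R^m$, $m\in\N$, on an open subset $U$ of a Banach space $V$, and a point $\bar u\in U$. Assume that
\begin{enumerate}[(i)]
\item $V$ is continuously and densely embedded in a Banach space $Y$,
\item $\cE'$ takes values in $Y^*$ and $\cE'\colon U\to Y^*$ is analytic,
\item $\cE''(\bar u)\colon V\to Y^*$ is a Fredholm operator,
\item each $\cG'(u)$ has an extension $\overline{\cG'}(u)\in\cL(Y,\R^m)$, and $\overline{\cG'}\colon U\to\cL(Y,\R^m)$ is analytic,
\item $(\overline{\cG'})'(\bar u)\colon V\to\cL(Y,\R^m)$ is compact,
\item $\cG(\bar u)=0$ and $\cG'(\bar u)$ maps $V$ onto $\R^m$.
\end{enumerate}
Then, near $\bar u$, the set $\cM\defeq\cG^{-1}(\{0\})$ is an analytic submanifold of $V$ of codimension $m$. If in addition $\bar u$ is a critical point of $\cE\vert_{\cM}$, there are $C,\sigma>0$ and $\theta\in(0,\frac12]$ such that
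\begin{align}\label{eq:LS}
\abs{\cE(u)-\cE(\bar u)}^{1-\theta}\leq C\norm{\cE'(u)}{\overline{\cT_u\cM}^*}
\quad\text{for all }u\in\cM\text{ with }\norm{u-\bar u}{V}\leq\sigma,
\end{align}
where $\overline{\cT_u\cM}$ is the closure of the tangent space in $Y$, equipped with the norm of $Y$.
\end{thm}

\begin{rem}
In \cite{Rupp20}, the operator in (iii) is also required to have index zero. We will not need this.
\end{rem}

The proof in \cite{Rupp20} represents $\cM$ as a graph, extends the derivative of the graph map to $Y$, and identifies the closures of the tangent spaces. It then computes the second derivative of the energy in this chart, together with its Fredholm index. Finally, it invokes Chill's theorem, which rests on a Lyapunov--Schmidt reduction.

The closest later work is by Dall'Acqua, Rupp, Sch\"atzle and Schlierf \cite[Theorems 1.1 and 2.1]{DRSS26}. They prove an inequality on Banach manifolds in which $\cE'$ need only be bounded by an auxiliary analytic map. This dispenses with second derivatives of charts and with the index. To obtain Theorem~\ref{thm:main} from it, one has to construct a chart for $\cM$ and a suitable auxiliary map; their proof then solves a second nonlinear equation inside that chart. Another possibility is to pass to the Lagrangian, as is done in finite dimensions in \cite[Appendix B]{Split26}. In a Banach space, this still leaves the unconstrained {\L}ojasiewicz--Simon inequality to be proven.

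In each of these approaches, the constraint is dealt with first and the reduction to finite dimensions follows as a separate step. Our contribution is to replace both steps by one formula. The chart \eqref{eq:Phi} below is built from the constraint and the tangential derivative, and its derivative at $\bar u$ is the identity. It maps $\cM$ into a linear space, and by its very definition it sends each $u\in\cM$ to within $C\norm{\cE'(u)}{\overline{\cT_u\cM}^*}$ of a fixed finite-dimensional \emph{linear} subspace. Theorem~\ref{thm:finite} on that subspace and the mean value theorem then give \eqref{eq:LS}. Thus the inverse function theorem is used once for both assertions of Theorem~\ref{thm:main}, and there is no implicitly defined correction term to estimate.

The ingredients of the formula have precedents. Making a Fredholm map invertible by adding a finite rank term goes back to \cite{Smale65} and, in this context, to \cite{Simon83}; see also \cite{FM20}. Lagrange multipliers depending on the point are standard in optimization \cite{Fletcher70} and occur in \cite[Remark 5.4]{Rupp20}. Lemma~\ref{lem:tube} is the concluding estimate of Simon's argument, stated for a linear subspace. That this estimate needs only a bound on the derivative, and not a gradient structure, was observed in \cite{DRSS26}.

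Section~\ref{sec:prelim} lists the textbook facts we use. The chart is constructed in Section~\ref{sec:chart}, and Theorem~\ref{thm:main} is proven in Section~\ref{sec:proof}. In Section~\ref{sec:discussion} we comment on the Hilbert space case and on the assumptions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Analyticity}

A map between open subsets of Banach spaces is \emph{analytic} if it is locally the sum of a power series $\sum_n a_n(u-u_0,\dots,u-u_0)$ with bounded $n$-linear maps $a_n$ satisfying $\sum_n\norm{a_n}{}r^n<\infty$ for some $r>0$. Analytic maps are smooth. Bounded multilinear maps, compositions of analytic maps and, by Cramer's rule, the inversion of matrices are analytic.

\begin{thm}[Inverse function theorem, {\cite[Chapter 4]{BT03}}]\label{thm:IFT}
Let $V$ be a Banach space and let $\Phi$ be an analytic map from a neighborhood of $0\in V$ to $V$ with $\Phi'(0)=\Id$. Then $\Phi$ maps some open neighborhood of $0$ bijectively onto an open set, and the inverse is analytic.
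\end{thm}

\subsection{Fredholm operators}

A bounded operator between Banach spaces is \emph{Fredholm} if its kernel has finite dimension and its image has finite codimension. The image is then closed.

\begin{prop}[{\cite[XVII, \S 2]{Lang93}}]\label{prop:Fredholm}
Let $T\in\cL(V,W)$ be Fredholm.
\begin{enumerate}[(i)]
\item If $K\in\cL(V,W)$ is compact, then $T+K$ is Fredholm.
\item There is $B\in\cL(W,V)$ such that $\Id-BT$ has finite rank.
\end{enumerate}
\end{prop}

For (ii), one takes a bounded projection onto $\Image T$, followed by the inverse of the restriction of $T$ to a closed complement of $\ker T$.

\subsection{Submanifolds of Banach spaces}

\begin{defn}
A set $\cM\subset V$ is an \emph{analytic submanifold of codimension $m$ near $\bar u\in\cM$} if there are a closed subspace $V_0\subset V$ of codimension $m$ and an analytic diffeomorphism $\Phi$ from an open neighborhood $U$ of $\bar u$ onto an open subset of $V$ with $\Phi(U\cap\cM)=\Phi(U)\cap V_0$. The \emph{tangent space} $\cT_u\cM$ consists of the velocities at $u$ of $\mathcal{C}^1$-curves in $\cM$. We call $\bar u$ a \emph{critical point} of $\cE\vert_{\cM}$ if $\cE'(\bar u)$ vanishes on $\cT_{\bar u}\cM$.
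\end{defn}

Since $\Phi$ turns curves in $\cM$ into curves in $V_0$ and vice versa, we have
\begin{align}\label{eq:tangent}
\cT_u\cM=\Phi'(u)^{-1}V_0\quad\text{for }u\in U\cap\cM.
\end{align}

\section{Local representation by an adapted chart}\label{sec:chart}

From now on, we assume (i)--(vi) of Theorem~\ref{thm:main} and normalize $\bar u=0$ and $\cE(0)=0$. We shrink the open neighborhood $U$ of $0$ whenever convenient, and $C$ denotes constants independent of $u$. By (vi), we can fix a linear map $S\colon\R^m\to V$ with $\cG'(0)S=\Id$. We set
\begin{align*}
V_0\defeq\ker\cG'(0),\qquad \Pi\defeq\Id-S\cG'(0)\in\cL(V,V).
\end{align*}
Then $V_0$ is closed of codimension $m$ and $\Pi V\subset V_0$. For $u\in U$, let
\begin{align*}
\rho(u)\defeq\sup\big\{\abs{\cE'(u)v}\;\big\vert\; v\in\ker\cG'(u),\ \norm{v}{Y}\leq1\big\}.
\end{align*}
This will turn out to be the norm in \eqref{eq:LS}. We first find an analytic map which it controls.

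\begin{lem}\label{lem:R}
There is an analytic map $\cR\colon U\to Y^*$ such that $\cR'(0)$ is Fredholm and $\norm{\cR(u)}{Y^*}\leq C\rho(u)$ for all $u\in U$.
\end{lem}

\begin{proof}
After shrinking $U$, the matrix $\cG'(u)S$ is invertible, so $S_u\defeq S(\cG'(u)S)^{-1}$ is a right inverse of $\cG'(u)$ which depends analytically on $u$. Define the analytic maps
\begin{align*}
\lambda(u)\defeq\cE'(u)S_u\in(\R^m)^*,\qquad
\cR(u)\defeq\cE'(u)-\lambda(u)\overline{\cG'}(u)\in Y^*.
\end{align*}
Given $v\in V$, the vector $w\defeq v-S_u\cG'(u)v$ lies in $\ker\cG'(u)$ and satisfies $\cR(u)v=\cE'(u)w$. By (i) and (iv), we have $\norm{w}{Y}\leq C\norm{v}{Y}$ if $U$ is small. Hence $\abs{\cR(u)v}\leq C\rho(u)\norm{v}{Y}$, and the estimate follows because $V$ is dense in $Y$. By the product rule,
\begin{align}\label{eq:R'}
\cR'(0)v=\cE''(0)v-\lambda(0)\big[(\overline{\cG'})'(0)v\big]-\big[\lambda'(0)v\big]\overline{\cG'}(0).
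\end{align}
As operators in $v$, the first term is Fredholm by (iii), the second is compact by (v), and the third has rank at most $m$. So $\cR'(0)$ is Fredholm by Proposition~\ref{prop:Fredholm}~(i).
\end{proof}

By Proposition~\ref{prop:Fredholm}~(ii), we can choose $B\in\cL(Y^*,V)$ such that $P\defeq\Id-B\cR'(0)$ has finite rank. Our chart is the analytic map
\begin{align}\label{eq:Phi}
\Phi\colon U\to V,\qquad \Phi(u)\defeq\Pi\big(B\cR(u)+Pu\big)+S\cG(u).
\end{align}

\begin{prop}\label{prop:chart}
After shrinking $U$, the map $\Phi$ is an analytic diffeomorphism onto an open set and $\Phi(U\cap\cM)=\Phi(U)\cap V_0$. Moreover, for all $u\in U\cap\cM$,
\begin{align}
\cT_u\cM&=\ker\cG'(u),\label{eq:ker}\\
\norm{\Phi(u)-\Pi Pu}{V}&\leq C\rho(u).\label{eq:close}
\end{align}
\end{prop}

\begin{proof}
We have $\Phi'(0)=\Pi(B\cR'(0)+P)+S\cG'(0)=\Pi+S\cG'(0)=\Id$, so Theorem~\ref{thm:IFT} applies. Since $\cG'(0)\Pi=0$ and $\cG'(0)S=\Id$, we also have
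\begin{align*}
\cG'(0)\Phi(u)=\cG(u)\quad\text{for }u\in U.
\end{align*}
Thus $u\in\cM$ if and only if $\Phi(u)\in V_0$. Differentiation gives $\cG'(0)\Phi'(u)=\cG'(u)$, which together with \eqref{eq:tangent} yields \eqref{eq:ker}. Finally, $\Phi(u)-\Pi Pu=\Pi B\cR(u)$ for $u\in U\cap\cM$, so \eqref{eq:close} follows from Lemma~\ref{lem:R}.
\end{proof}

\section{Proof of the \texorpdfstring{{\L}ojasiewicz}{Lojasiewicz}--Simon gradient inequality}\label{sec:proof}

Theorem~\ref{thm:finite} remains true in any Banach space, provided we add the distance to a finite-dimensional subspace to the right hand side.

\begin{lem}\label{lem:tube}
Let $F$ be a finite-dimensional subspace of a Banach space $X$, and let $f$ be an analytic function near $0\in X$ with $f(0)=0$ and $f'(0)=0$. Then there are $C,r>0$ and $\theta\in(0,\frac12]$ such that
\begin{align*}
\abs{f(z)}^{1-\theta}\leq C\big(\norm{f'(z)}{X^*}+\norm{z-\xi}{X}\big)
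\quad\text{for all }z\in X,\ \xi\in F\text{ with }\norm{z}{X},\norm{\xi}{X}<r.
\end{align*}
\end{lem}

\begin{proof}
Theorem~\ref{thm:finite} for $f\vert_F$ gives $\theta\in(0,\frac12]$ and $C_1,r>0$ with $\abs{f(\xi)}^{1-\theta}\leq C_1\norm{f'(\xi)}{X^*}$ for $\xi\in F$, $\norm{\xi}{X}<r$. (If $F=\{0\}$, take $\theta=\frac12$.) Decreasing $r$, we may assume that $f'$ is Lipschitz on the ball of radius $r$ in $X$, with constant $L\geq1$, and that $\delta\defeq\norm{f'(z)}{X^*}+\norm{z-\xi}{X}\leq1$ for all $z,\xi$ in this ball. On the segment from $z$ to $\xi$, we then have $\norm{f'}{X^*}\leq L\delta$. Hence $\abs{f(z)-f(\xi)}\leq L\delta^2$ by the mean value theorem. Since $t\mapsto t^{1-\theta}$ is subadditive and $2(1-\theta)\geq1$, we obtain
\begin{equation*}
\abs{f(z)}^{1-\theta}\leq\abs{f(\xi)}^{1-\theta}+(L\delta^2)^{1-\theta}\leq C_1L\delta+L\delta.\qedhere
\end{equation*}
\end{proof}

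\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion that $\cM$ is a submanifold is part of Proposition~\ref{prop:chart}. As $\cE'(u)$ is continuous on $Y$, \eqref{eq:ker} shows that
\begin{align*}
\rho(u)=\norm{\cE'(u)}{\overline{\cT_u\cM}^*}\quad\text{for }u\in U\cap\cM.
\end{align*}
Now let $0$ be a critical point of $\cE\vert_{\cM}$. Then $\rho(0)=0$, and so $\Phi(0)=0$ by \eqref{eq:close}. Let $f\defeq\cE\circ\Phi^{-1}$, considered as an analytic function on the open subset $\Phi(U)\cap V_0$ of $V_0$. For $u\in U\cap\cM$ and $v\in V_0$, the vector $w\defeq\Phi'(u)^{-1}v$ belongs to $\cT_u\cM$ by \eqref{eq:tangent}, and $\norm{w}{Y}\leq C\norm{w}{V}\leq C\norm{v}{V}$ if $U$ is small. Since $f'(\Phi(u))v=\cE'(u)w$, it follows that
\begin{align}\label{eq:f'}
\norm{f'(\Phi(u))}{V_0^*}\leq C\rho(u).
\end{align}
In particular, $f'(0)=0$. We apply Lemma~\ref{lem:tube} with $X=V_0$ and the finite-dimensional subspace $F=\Pi PV$. If $\sigma>0$ is small and $u\in\cM$ satisfies $\norm{u}{V}\leq\sigma$, then $u\in U$, and both $z\defeq\Phi(u)\in V_0$ and $\xi\defeq\Pi Pu\in F$ have norm less than $r$. By \eqref{eq:f'} and \eqref{eq:close},
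\begin{equation*}
\abs{\cE(u)}^{1-\theta}=\abs{f(z)}^{1-\theta}\leq C\big(\norm{f'(z)}{V_0^*}+\norm{z-\xi}{V}\big)\leq C\rho(u),
\end{equation*}
which is \eqref{eq:LS}.
\end{proof}

\section{Discussion of the assumptions}\label{sec:discussion}

\begin{rem}
Suppose $Y=H$ is a Hilbert space and $\nabla\cE(u)\in H$ represents $\cE'(u)$. Then the norm in \eqref{eq:LS} is the $H$-norm of the orthogonal projection of $\nabla\cE(u)$ onto $\overline{\cT_u\cM}$. This is the form of the inequality given in \cite[Corollary 5.2]{Rupp20}.
\end{rem}

Assumptions (iii) and (v) served only to produce the operator $B$. They can therefore be replaced by a single condition on the Hessian of the Lagrangian, of the type considered in \cite{DRSS26}.

\begin{cor}
Assume (i), (ii), (iv) and (vi) of Theorem~\ref{thm:main}, and let $\cE'(\bar u)=\bar\lambda\cG'(\bar u)$ for some $\bar\lambda\in(\R^m)^*$. Suppose that
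\begin{align*}
A\colon V\to Y^*,\qquad Av\defeq\cE''(\bar u)v-\bar\lambda\big[(\overline{\cG'})'(\bar u)v\big]
\end{align*}
has finite-dimensional kernel and closed, complemented image. Then $\cM$ is an analytic submanifold of codimension $m$ near $\bar u$, and \eqref{eq:LS} holds.
\end{cor}

\begin{proof}
With $\bar u=0$ as before, we have $\lambda(0)=\bar\lambda\cG'(0)S=\bar\lambda$, so $\cR'(0)-A$ has finite rank by \eqref{eq:R'}. The construction following Proposition~\ref{prop:Fredholm} applies to $A$ and yields $B$ such that $\Id-BA$ has finite rank. Hence so does $P=\Id-B\cR'(0)$. Since $\cE'(0)$ vanishes on $\ker\cG'(0)$, the rest of the proof of Theorem~\ref{thm:main} applies without change.
\end{proof}

This is consistent with \cite[Example 6.4]{Rupp20}, which shows that (v) cannot simply be dropped. There, $A$ is a compact operator on an infinite-dimensional space, so no such $B$ exists.

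\begin{thebibliography}{99}

\bibitem{BT03}
B.~Buffoni and J.~Toland.
\newblock \emph{Analytic Theory of Global Bifurcation}.
\newblock Princeton University Press, 2003.

\bibitem{Chill03}
R.~Chill.
\newblock On the {\L}ojasiewicz--Simon gradient inequality.
\newblock \emph{J. Funct. Anal.}, 201:572--601, 2003.

\bibitem{DRSS26}
A.~Dall'Acqua, F.~Rupp, R.~Sch\"atzle, and M.~Schlierf.
\newblock Stability of the free boundary Willmore problem.
\newblock arXiv:2601.18388, 2026.

\bibitem{Split26}
\emph{An efficient splitting method for Gross--Pitaevskii and Kohn--Sham energies with manifold constraints}.
\newblock Preprint, arXiv:2612.32633, 2026.

\bibitem{FM20}
P.~M.~N. Feehan and M.~Maridakis.
\newblock {\L}ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces.
\newblock \emph{J. Reine Angew. Math.}, 765:35--67, 2020.

\bibitem{Fletcher70}
R.~Fletcher.
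\newblock A class of methods for nonlinear programming with termination and convergence properties.
\newblock In \emph{Integer and Nonlinear Programming}. North-Holland, 1970.

\bibitem{Lang93}
S.~Lang.
\newblock \emph{Real and Functional Analysis}.
\newblock Springer, third edition, 1993.

\bibitem{Loja63}
S.~{\L}ojasiewicz.
\newblock Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels.
\newblock In \emph{Les \'Equations aux D\'eriv\'ees Partielles}, pages 87--89. CNRS, Paris, 1963.

\bibitem{Loja65}
S.~{\L}ojasiewicz.
\newblock \emph{Ensembles semi-analytiques}.
\newblock IHES notes, 1965.

\bibitem{Rupp20}
F.~Rupp.
\newblock On the {\L}ojasiewicz--Simon gradient inequality on submanifolds.
\newblock \emph{J. Funct. Anal.}, 279:108708, 2020. arXiv:1907.09292.

\bibitem{Simon83}
L.~Simon.
\newblock Asymptotics for a class of non-linear evolution equations, with applications to geometric problems.
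\newblock \emph{Ann. of Math. (2)}, 118:525--571, 1983.

\bibitem{Smale65}
S.~Smale.
\newblock An infinite dimensional version of Sard's theorem.
\newblock \emph{Amer. J. Math.}, 87:861--866, 1965.

\end{thebibliography}

\end{document}
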